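\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Convergence of polyhedral surfaces\\ of bounded total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two surfaces can be close to each other while their normals, areas and curvatures are far apart. We prove that a bound on the total absolute curvature prevents this, with straight lines as the only exception. If polyhedral or regular surfaces of bounded total absolute curvature converge uniformly to a $C^1$ surface that contains no straight segment, then their areas converge and their normals converge in mean square. If the limit is regular, the Gaussian curvature measures converge as well. Nothing is assumed about the shape of the faces, the position of the vertices, the sign of the curvature, or the mean curvature. A single segment in the limit suffices to make the conclusion fail. For the smooth polyhedral surfaces of G\"unther, Jiang and Pottmann, the hypothesis is a bound on the sum of the absolute angle defects. Their normals and tangent planes then converge uniformly wherever the curvature keeps its sign, whereas their asymptotic directions need not converge. This answers the convergence question of these authors.

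\medskip\noindent
\textbf{2010 Mathematics Subject Classification:} 52B70; 53A05; 53C45.

\medskip\noindent
\textbf{Keywords:} Polyhedral surface, total absolute curvature, Schwarz lantern, convergence of normals, Gauss image, isometric immersion.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

A designer who replaces a curved surface by a mesh can usually control how far the mesh is from the original. But reflections, area and curvature depend on the normals, and closeness in position says nothing about these. The classical warning is the lantern of Schwarz, a sequence of triangulations inscribed in a cylinder whose areas tend to infinity. Which property of the meshes themselves rules out such behavior?

We show that it is enough to bound the area of the Gauss image, counted with multiplicity. The reason is that fine wrinkles are cheap in terms of Gaussian curvature only if they are straight.

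\subsection{Prior work}\label{sec:prior}

G\"unther, Jiang and Pottmann \cite{GJP} introduced \emph{smooth polyhedral surfaces}, whose vertices have star-shaped Gauss images without self-intersections. They equipped them with normals, tangent planes, asymptotic directions and parabolic curves. The first of their closing questions asks whether these objects converge when the surfaces converge to a regular surface.

For convex surfaces, convergence in position implies convergence of normals, area and curvature \cite{A}. Without convexity, the known criteria are of two kinds. The first concerns inscribed meshes with well-shaped triangles \cite{Fu,MT}; see \cite{CMS} for the intrinsic counterpart. The second requires a bound on the absolute mean curvature, as in Danelich's work on areas \cite{D} and in the compactness theory of normal cycles and gradient cycles \cite{Fu,FS}. Hildebrandt, Polthier and Wardetzky \cite{HPW} showed for normal graphs over the limit that convergence of normals, areas, metric tensors and Laplacians are equivalent, which leaves open when they hold. The theory of Aleksandrov and Zalgaller \cite{AZ} uses only a bound on the Gaussian curvature, but it presupposes that the intrinsic metrics converge. We know of no earlier result that derives the convergence of normals from a bound on the total absolute curvature alone.

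Several classical ideas enter our proof. The absolute curvature of a vertex, and the simplification of a vertex by cutting its link, are due to Brehm and K\"uhnel \cite{BK}. That total curvature is an average over apparent contours is a principle of integral geometry \cite{LS}. Curves of constant normal are the source of the rulings of developable surfaces \cite{HN}, and upper bounds for the area by curvature and extrinsic diameter go back to Burago, see \cite{BZ88}. For the curvature measures we use Reshetnyak's conformal description of singular surfaces \cite{Re}.

\subsection{Contributions and overview}\label{sec:contributions}

Our main result is Theorem~\ref{th:main}. Let polyhedral or regular surfaces $X_k$ of locally bounded total absolute curvature converge locally uniformly to a $C^1$ immersion $F$. \emph{If $F$ contains no straight segment, then the area measures converge and the normals converge in mean square.} For regular $F$ the Gaussian curvature measures converge too (Theorem~\ref{th:curvature}). The $X_k$ need not be inscribed in $F$, and they may have slivers and overhangs. The condition on $F$ holds for every closed analytic surface. It is also necessary: Proposition~\ref{prop:segment} gives a sequence of regular surfaces violating the conclusion whenever a regular $F$ contains one segment.

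The total absolute curvature of a regular surface is intrinsic. Hence a uniform limit of $C^2$ isometric immersions of a fixed metric is isometric, provided that it is a $C^1$ immersion without segments (Corollary~\ref{cor:isometric}). This holds for curvature of any sign and without bounds on the second fundamental forms.

The total absolute curvature of a smooth polyhedral surface is intrinsic as well. Theorem~\ref{th:smooth} applies the results above to these surfaces and adds uniform convergence of the discrete normals and tangent planes in regions of one sign of curvature. Examples show that neither the curvature bound nor the absence of segments can be dropped, and that asymptotic directions and parabolic curves do not converge in general.

Section~\ref{sec:framed} puts polyhedral and regular surfaces into a common framework. Section~\ref{sec:contours} is the core of the paper. There we look at a surface from twelve directions and show that excess area forces long, nearly planar contours of three different directions to run side by side. Their common limit lies in three planes and is therefore straight. The convergence theorems are proved in Section~\ref{sec:convergence}, and the examples follow in Section~\ref{sec:sharp}.

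\section{Total curvature of polyhedral surfaces}\label{sec:framed}

We fix the notation in Section~\ref{sec:notation}. In Section~\ref{sec:filling} we extend the Gauss map of a polyhedral surface continuously over its edges and vertices.

\subsection{Notation}\label{sec:notation}

Let $M$ be an oriented surface without boundary, not necessarily compact. A \emph{regular surface} is a $C^\infty$ immersion $X\colon M\to\R^3$. A \emph{polyhedral surface} is a locally injective continuous map $X\colon M\to\R^3$ that takes the cells of a locally finite decomposition of $M$ homeomorphically to points, segments and simple planar polygons. Reparametrizations close to the identity do not affect our statements, so we take $X$ to be piecewise smooth in whichever chart we use. We write $n$ for the unit normal and $A$ for the area measure on $M$. Weak convergence of measures refers to continuous test functions of compact support.

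The \emph{link} of a vertex $v$ is the simple spherical polygon formed by the directions that lead from $v$ into the surface. If its length is $\ell$, the angle defect is $K(v)=2\pi-\ell$. The \emph{Gauss image} $g(v)$ is the closed polygon that joins the normals of consecutive faces at $v$ by shortest arcs. Let $K_+(v)$ be the area of the set of $\xi\in S^2$ for which $\xi\cdot X$ has a strict local maximum at $v$. Following \cite{BK}, put
\[K_*(v):=2K_+(v)-K(v).\]
In terms of Banchoff's critical point index \cite{B}, we have $K(v)=\frac12\int_{S^2}i(v,\xi)\,d\xi$ and $K_*(v)=\frac12\int_{S^2}|i(v,\xi)|\,d\xi$. In particular, $|K(v)|\le K_*(v)$.

\begin{definition}
The \emph{curvature measure} $\mathcal K$ and the \emph{absolute curvature measure} $\kappa$ are $K\,dA$ and $|K|\,dA$ for a regular surface. For a polyhedral surface they are $\sum_vK(v)\delta_v$ and $\sum_vK_*(v)\delta_v$. An immersion \emph{contains a segment} if it maps a non-degenerate arc of $M$ into a straight line.
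\end{definition}

A closed analytic surface contains no segment, because the geodesic extending a segment would be an entire line.

We recall the notion of \cite{GJP}. A polyhedral surface without coplanar adjacent faces or straight face angles is \emph{smooth} if it satisfies the following conditions.
\begin{itemize}
\item At every vertex, $K(v)\neq0$, and $g(v)$ bounds a region that lies in an open hemisphere and is star-shaped with respect to an interior point.
\item The sign of $K$ changes along zero or two edges of each face. In the first case, the face is star-shaped, and the angles of the Gauss images of its vertices at its normal have sum $2\pi$. In the second case the face is \emph{mixed}: these angles have sum $0$ when counted with the sign of $K$, and the convex hull of the positive vertices contains no negative one.
\end{itemize}
The region bounded by $g(v)$ has area $|K(v)|$, its orientation is given by the sign of $K(v)$, and $K_*(v)=|K(v)|$; see \cite[Section~2]{GJP} and \cite{BG}. The discrete normals at $v$ and the normals of the discrete tangent planes at $v$ are points of this region. The discrete asymptotic directions at a negative vertex are the four rays in which a discrete tangent plane meets the vertex star. Discrete parabolic curves run through the mixed faces.

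\subsection{Framed surfaces}\label{sec:filling}

The next lemma is a version of the construction in \cite{BK}.

\begin{lemma}\label{lem:filling}
Let $v$ be a vertex of a triangulated polyhedral surface such that no three vertices of its link lie on a great circle, and let $\varepsilon>0$. Then $g(v)$ bounds a piecewise smooth map of a disk to $S^2$ whose area, counted with multiplicity, is at most $K_*(v)+\varepsilon$.
\end{lemma}
\begin{proof}
Let $a,b,c$ be consecutive vertices of the link such that the triangle $abc$ meets the link only in the sides $ab$ and $bc$. We cut off this \emph{ear} by sliding $b$ along its side to $a$. The link stays simple, and its Gauss image moves by a homotopy. The arc dual to $c$ stays in its great circle. The arc dual to $b$ sweeps out the triangle spanned by the normals of the sides $ab$, $bc$ and $ac$. This triangle is colunar to the polar triangle of $abc$, so its area is $|ab|+|bc|-|ac|$. At the end, two consecutive arcs lie in the great circle dual to $a$. They are homotopic in that circle to the shortest arc, since the ear contains no other edge at $a$. Thus the swept area equals the loss of length of the link, and the same is true for a partial slide.

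Suppose first that the link lies in an open hemisphere. In the gnomonic projection it is a simple planar polygon. Triangulate the pockets between this polygon and the boundary of its convex hull, and remove them ear by ear. The resulting convex polygon has length $2\pi-K_+(v)$, and its Gauss image bounds a convex region of area $K_+(v)$. The total area used is $\ell-(2\pi-K_+(v))+K_+(v)=K_*(v)$.

Otherwise $K_+(v)=0$. One of the two regions bounded by the link has area at most $2\pi$. By the Gauss--Bonnet theorem, such a region has a convex corner. Unless the region is a triangle, the usual planar argument at this corner produces a diagonal. So the region can be triangulated, and the link can be reduced to a triangle by cutting off ears. During this process $K_+$ varies continuously and eventually becomes positive. Stop at a moment of general position when $0<K_+<\varepsilon/2$, and continue as in the first case. The total area is at most $\ell-2\pi+\varepsilon=K_*(v)+\varepsilon$.
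\end{proof}

\begin{definition}
A \emph{framed surface} is a pair of continuous, piecewise smooth maps $X\colon M\to\R^3$ and $n\colon M\to S^2$ such that $n\cdot dX=0$ and, in oriented coordinates, $\partial_1X\times\partial_2X=Jn$ with $J\ge0$. Its area measure is $J\,dx$, and its absolute curvature measure is $\kappa=|\partial_1n\times\partial_2n|\,dx$.
\end{definition}

A regular surface is framed by its normal. To frame a polyhedral surface, shrink each face slightly in $M$, and divide the gap into a rectangle for each edge and a polygon for each vertex. Let $X$ map the shrunken faces onto the faces, collapse each rectangle onto its edge, and collapse each polygon to its vertex. On a shrunken face, let $n$ be the face normal. On a rectangle, let $n$ be constant in the direction of the edge and run across it through the shortest arc between the two face normals. Then $n$ traverses $g(v)$ along the boundary of the polygon of $v$.

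We extend $n$ over this polygon by Lemma~\ref{lem:filling}. For this we first triangulate the faces and move the vertices into general position, noting that $K_*$ depends continuously on the vertices. The area of the framed surface is carried by the shrunken faces and its curvature by the polygons. All errors in position, area and normals, and the excess of curvature, can be made as small as we like. So it suffices to prove the convergence of normals and areas for framed surfaces.

For a smooth polyhedral surface no perturbation is needed. We let $n$ map the polygon of $v$ homeomorphically onto the star-shaped region bounded by $g(v)$, and we call the result the \emph{natural framing}.

\section{Contours and backward area}\label{sec:contours}

In this section we compare a framed surface with a nearly horizontal graph. Viewed from a suitable direction, the graph shows only its front, so any part of the framed surface that shows its back is excess area. We estimate this area by means of the contours, which separate front from back. Section~\ref{sec:directions} selects the directions, Section~\ref{sec:long} treats a single contour, and Section~\ref{sec:backward} combines the contours of all directions.

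Fix $R\ge2$. The constants $C$ and the constants in $O(\cdot)$ depend only on $R$. Let $D\subset\R^2$ be the closed unit disk, let $B_r$ be the open disk of radius $r$ about $0$, and let $|\cdot|$ also denote Lebesgue measure. Let
\[F(x)=(x,u(x)),\qquad u\in C^1(D),\qquad u(0)=0,\qquad|\nabla u|\le10^{-4}/R.\]
Let $(X,n)$ be a framed surface on $D$ with $|X-F|\le\delta\le10^{-4}/R$. We write $n=(n',n_3)$ with $n'\in\R^2$, and $s^-=\max(-s,0)$.

\subsection{Twelve directions}\label{sec:directions}

Let $O_1,\dots,O_{12}$ be the closed disks of radius $R/100$ about the vertices of a regular $12$-gon inscribed in the circle $|a|=R$. For $a_j\in O_j$ put $e_j=(a_j,1)$. No line meets three of the disks, so \emph{any three of the $e_j$ are linearly independent}. Define
\[\beta(n):=\max\left(\tfrac R2|n'|-n_3,\;0\right).\]
Every direction in the plane is within $45^\circ$ of three vertices of the $12$-gon. Therefore
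\begin{equation}\label{eq:three}
\beta(n)\le(n\cdot e_j)^-\quad\text{for at least three indices }j.
\end{equation}
Moreover, $|n_3|\le n_3+2\beta$ and $|n'|\le\frac2R(n_3+\beta)$. Since $1\le|n'|+|n_3|$, we get
\begin{equation}\label{eq:pointwise}
1\le\left(1+\tfrac2R\right)n_3+3\beta(n).
\end{equation}

The \emph{contour of color $j$} is $\Sigma_j=\{x\in D:n(x)\cdot e_j=0\}$. On it, $n'\ne0$, and we put $\nu=n'/|n'|\in S^1$. For a component $\Gamma$ of $\Sigma_j$, the \emph{turning} and the \emph{weight} are
\[\tau(\Gamma)=\int_\Gamma|d\nu|,\qquad w(\Gamma)=\tau(\Gamma)+\#\Big(\Gamma\cap\bigcup_{i\ne j}\Sigma_i\Big).\]
Let $w$ be the sum of the weights of all components of all colors.

\begin{lemma}\label{lem:choice}
The points $a_j\in O_j$ can be chosen with the following properties. Each $\Sigma_j$ is a finite disjoint union of piecewise smooth simple closed curves in the interior of $D$ and simple arcs that meet $\partial D$ exactly in their endpoints. The function $n\cdot e_j$ changes sign across $\Sigma_j$, and
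\[w\le C\,\kappa\big(\{x\in D:|n_3|\le2R|n'|\}\big).\]
\end{lemma}
\begin{proof}
The statements on the structure of $\Sigma_j$ hold for almost all $a_j$, by parametric transversality on each piece on which $n$ is smooth. Let $\mu(\xi)$ be the number of points of $D$ with $n=\xi$. By the area formula, $\int_E\mu=\kappa(n^{-1}(E))$ for Borel sets $E\subset S^2$.

The total turning of $\Sigma_j$ is $\int_{S^1}\mu(\xi)\,d\nu$, where $\xi$ is the unit vector in the direction of $(\nu,-\nu\cdot a_j)$. The number of points of $\Sigma_i\cap\Sigma_j$ is $\mu(\xi)+\mu(-\xi)$, where now $\xi$ is the unit vector in the direction of $e_i\times e_j$. Both maps $(\nu,a_j)\mapsto\xi$ and $(a_i,a_j)\mapsto\xi$ are submersions on compact sets, with values in $\{|\xi_3|\le2R|\xi'|\}$. So they push Lebesgue measure forward to measures of bounded density. Hence the mean of $w$ over $O_1\times\dots\times O_{12}$ satisfies the claimed bound.
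\end{proof}

We fix such a choice. Each component $\Gamma$ divides $D$ into two \emph{sides}. Let $W_\Gamma$ be a side of least Lebesgue measure.

\begin{definition}
A component $\Gamma$ is \emph{bad} if $w(\Gamma)>10^{-3}$, and \emph{good} otherwise. A good component is \emph{long} if $|W_\Gamma|>\pi/3$, and \emph{short} otherwise.
\end{definition}

A good component meets no other component of any color.

\subsection{Long and short contours}\label{sec:long}

Fix a color and write $e=(a,1)$ for its direction. Project along $e$ by $\pi_a(x,z)=x-za$, and put $Y=\pi_a\circ X$ and $Y_0=\pi_a\circ F$. The map $Y_0$ is $2\cdot10^{-4}$-close to the identity in $C^1$, and $|Y-Y_0|\le3R\delta$. In particular, $|Y(x)-x|\le5\cdot10^{-4}$. A direct computation gives
\begin{equation}\label{eq:front}
dY^1\wedge dY^2=(n\cdot e)\,dA\quad\text{on }D,\qquad\nu\cdot dY=0\quad\text{along the contour}.
\end{equation}

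For a good component $\Gamma$, let $\nu_\Gamma$ and $p_\Gamma$ be the values of $\nu$ and $\nu\cdot Y$ at one of its points. Put
\[\lambda_\Gamma=\nu_\Gamma\cdot Y_0-p_\Gamma,\qquad\eta_\Gamma=4\tau(\Gamma)+3R\delta,\qquad T_\Gamma=\{x\in D:|\nu_\Gamma\cdot x-p_\Gamma|\le\tfrac1{100}\}.\]
The zero set of $\lambda_\Gamma$ is the section of $F$ with a plane parallel to $e$. Along $\Gamma$ we have $d(\nu\cdot Y)=Y\cdot d\nu$ and $|Y|\le2$. Consequently,
\begin{equation}\label{eq:planar}
|\nu_\Gamma\cdot Y-p_\Gamma|\le4\tau(\Gamma)\ \text{ and }\ |\lambda_\Gamma|\le\eta_\Gamma\ \text{ on }\Gamma,\qquad\Gamma\subset T_\Gamma.
\end{equation}
This holds however large the length of $Y(\Gamma)$ may be.

\begin{lemma}\label{lem:position}
Let $\Gamma$ be a good component.
\begin{enumerate}
\item If $\Gamma$ is long, then $|p_\Gamma|\le1/3$, and $\Gamma$ is an arc that separates the two components of $D\setminus T_\Gamma$.
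\item If $\Gamma$ is short, then $W_\Gamma\cap B_{1/6}=\emptyset$, or else $|p_\Gamma|\le1/5$ and $W_\Gamma\subset T_\Gamma$.
\item Let $|p_\Gamma|\le1/3$, $x\in B_{1/2}$ and $|\lambda_\Gamma(x)|>\eta_\Gamma$. Then $x$ lies on the same side of $\Gamma$ as that component of $D\setminus T_\Gamma$ on which $\lambda_\Gamma$ has the sign of $\lambda_\Gamma(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A chord of $D$ at distance at most $0.21$ from the center has area more than $\pi/3$ on both sides. A chord at distance at least $0.32$ cuts off less than $\pi/3$. Also $|T_\Gamma|\le0.04$, and each component of $D\setminus T_\Gamma$ lies on one side of $\Gamma$.

(i) If $|p_\Gamma|>1/3$, or if both components of $D\setminus T_\Gamma$ lie on the same side, then one side has area less than $\pi/3$. So $\Gamma$ separates the two arcs of $\partial D\setminus T_\Gamma$, and it has an endpoint at each end of $T_\Gamma$.

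(ii) If $|p_\Gamma|>1/5$, the component of $D\setminus T_\Gamma$ containing $B_{1/6}$ has area more than $\pi/2$, so it misses $W_\Gamma$. If $|p_\Gamma|\le1/5$, both components have area more than $\pi/3$ and miss $W_\Gamma$.

(iii) Move from $x$ in that direction $\pm\nu_\Gamma$ in which $|\lambda_\Gamma|$ increases. By \eqref{eq:planar} we do not meet $\Gamma$, and we leave $T_\Gamma$ before we leave $D$.
\end{proof}

Fix a smooth function $\chi\colon\R^2\to[0,1]$ that equals $1$ on $B_{1/20}$ and has support in $B_{1/10}$. For a bounded measurable function $f$ on $D$, put
\[I(f)=\int_Df\,\chi(Y)\,dY^1\wedge dY^2,\qquad I_0(f)=\int_Df\,\chi(Y_0)\,dY_0^1\wedge dY_0^2.\]
We identify sets with their indicator functions. The functional $I_0$ is positive, and $I(D)=I_0(D)=\int\chi$ because $Y$ and $Y_0$ have degree one over the support of $\chi$.

\begin{lemma}\label{lem:areas}
Let $\Gamma$ be a component of the contour. If $\Gamma$ is short or bad, then $|I(W_\Gamma)|\le Cw(\Gamma)$. If $\Gamma$ is long, then $|I(W_\Gamma)-I_0(W_\Gamma)|\le C(w(\Gamma)+\delta)$.
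\end{lemma}
\begin{proof}
Let $\Gamma$ be good, and write $\tau=\tau(\Gamma)$. Use oriented orthonormal coordinates $(t,h)$ in the plane, with $h$ in the direction of $\nu_\Gamma$. By \eqref{eq:front}, along $Y(\Gamma)$ we have $dh=\sigma\,dt$ for a continuous slope $\sigma$ determined by $\nu$. It satisfies $\sigma=O(\tau)$ and $\int_\Gamma|d\sigma|=O(\tau)$. Define
\[\Phi(t,h)=\int_h^\infty\chi(t,s)\,ds,\qquad\omega=\Phi\,dt,\qquad\Psi(t,h,\sigma)=\int_{-\infty}^t\Phi\big(s,h+\sigma(s-t)\big)\,ds.\]
Then $d\omega=\chi\,dt\wedge dh$, and $\omega$ vanishes where $|t|\ge1/10$ or $h\ge1/10$. Furthermore,
\[d\Psi=\omega+\Psi_h\,(dh-\sigma\,dt)+\Psi_\sigma\,d\sigma,\]
and $\Psi,\Psi_h,\Psi_\sigma$ are bounded for $|t|\le2$. Therefore
\begin{equation}\label{eq:sweep}
\int_\Gamma Y^*\omega=\Psi(\text{end})-\Psi(\text{start})+O(\tau).
\end{equation}
At an endpoint with $t\le-1/10$ we have $\Psi=0$. At an endpoint with $t\ge1/10$, the value of $\Psi$ is the integral of $\chi$ over the half-plane above the line through $(t,h)$ with slope $\sigma$. By \eqref{eq:planar}, this is $c_\Gamma+O(\tau)$, where $c_\Gamma=\int_{h>p_\Gamma}\chi$.

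Suppose that $\Gamma$ is short. If $W_\Gamma$ misses $B_{1/6}$, then $I(W_\Gamma)=0$. Otherwise $|p_\Gamma|\le1/5$ and $W_\Gamma\subset T_\Gamma$. Then $\Gamma$ is closed, or $W_\Gamma$ is bounded by $\Gamma$ and an arc of $\partial D$ at one end of $T_\Gamma$. The form $Y^*\omega$ vanishes on such an arc, and the two endpoint terms in \eqref{eq:sweep} cancel up to $O(\tau)$. Stokes' theorem gives $I(W_\Gamma)=O(\tau)$.

Suppose that $\Gamma$ is long, and let $W$ be its upper side. The form $Y^*\omega$ vanishes on the arc of $\partial D$ bounding $W$, and $\Gamma$ runs from the left end of $T_\Gamma$ to the right end. Thus $I(W)=c_\Gamma+O(\tau)$. Lemma~\ref{lem:position}~(iii) gives $I_0(W)=c_\Gamma+O(\eta_\Gamma)$. Since $I(D)=I_0(D)$, the claim follows for both sides.

Finally, let $\Gamma$ be bad. Cut it into at most $1+10^3\tau(\Gamma)$ pieces of turning at most $10^{-3}$, and apply \eqref{eq:sweep} to each piece. The forms $\omega$ belonging to different coordinate systems differ by differentials of uniformly bounded functions on $B_2$. So for any one of them, $\int_\Gamma Y^*\omega=O(1+\tau(\Gamma))$. The integral of $Y^*\omega$ over any arc of $\partial D$ is $O(1)$, because $\omega$ is closed outside $B_{1/10}$ and $Y$ is close to the identity. Hence $I(W_\Gamma)=O(1+\tau(\Gamma))=O(w(\Gamma))$.
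\end{proof}

\subsection{Backward area}\label{sec:backward}

The long arcs of all colors are pairwise disjoint. Three of them cannot bound a common region, since the three sides facing away from that region would be disjoint and have total area more than $\pi$. So the long arcs can be numbered $\Gamma_1,\dots,\Gamma_s$ in such a way that suitable sides $L_i$ of $\Gamma_i$ satisfy
\[L_1\subset L_2\subset\dots\subset L_s.\]
A \emph{$j$-cell} is a component of the complement in $D$ of the long arcs of color $j$. It is bounded by at most two of these arcs.

\begin{lemma}\label{lem:cells}
Let $G$ be a union of at most $q$ of the $j$-cells.
\begin{enumerate}
\item We have $\displaystyle\int_{G\cap B_{1/25}}(n\cdot e_j)^-\,dA\le C(w+q\delta)$.
\item Suppose that there are no bad components and that $G$ is a single cell. If $G$ contains a point at which $n\cdot e_j<0$ and which lies in no $W_\Gamma$ with $\Gamma$ short of color $j$, then $|G\cap B_{1/25}|\le C(w+\delta)$.
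\end{enumerate}
\end{lemma}
\begin{proof}
All components in this proof have color $j$. Let $f$ be the indicator function of $G\cap\{n\cdot e_j<0\}$. By \eqref{eq:front}, the integral in (i) is at most $-I(f)$. The function $f$ is locally constant off $\Sigma_j$ and has a constant jump across each component. So, off $\Sigma_j$,
\[f=c+\sum_\Gamma\varepsilon_\Gamma1_{W_\Gamma},\qquad c\in\mathbb Z,\quad\varepsilon_\Gamma\in\{-1,0,1\},\]
and $\varepsilon_\Gamma\ne0$ for at most $2q$ long arcs. Let $f_1$ be the sum of $c$ and the terms belonging to long arcs. It is constant on every cell. Lemma~\ref{lem:areas} and $I(D)=I_0(D)$ give
\begin{equation}\label{eq:cell}
I(f)=I_0(f_1)+O(w+q\delta).
\end{equation}

We claim that every cell contains a point off $\Sigma_j$ that lies in no $W_\Gamma$ with $\Gamma$ short. Note that if a component $\Gamma'$ lies in $W_\Gamma$, then so does one of its sides, whence $|W_{\Gamma'}|<|W_\Gamma|$. So a long arc lies in no such $W_\Gamma$, and the points close to it have the required property. If there are no long arcs but there are short components, take a short $\Gamma'$ with $|W_{\Gamma'}|$ maximal and a point close to $\Gamma'$ outside $W_{\Gamma'}$. This proves the claim.

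Evaluating at these points shows that $f_1\ge-b$ on every cell, where $b\le10^3w$ is the number of bad components. So $I_0(f_1)\ge-Cw$, and \eqref{eq:cell} proves (i). In the situation of (ii), we have $f_1\ge0$ everywhere and $f_1=1$ on $G$. Since $I(f)\le0$, equation~\eqref{eq:cell} gives $I_0(G)\le C(w+\delta)$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $F$ contains no segment. Let $(X_k,n_k)$ be framed surfaces on $D$ such that $X_k\to F$ uniformly and $\kappa_k(D)$ is bounded. Then
\[\int_{B_{1/25}}\beta(n_k)\,dA_k\le C\kappa_k(D)+o(1)\qquad(k\to\infty).\]
\end{proposition}
\begin{proof}
Consider first a single surface. Put $i_0=0$. As long as possible, let $i_l$ be the least index such that three colors occur among $\Gamma_{i_{l-1}+1},\dots,\Gamma_{i_l}$. Suppose that this defines $i_1,\dots,i_m$. The arcs $\Gamma_{i_1},\dots,\Gamma_{i_m}$ cut $D$ into $m+1$ \emph{blocks}, and inside each block the long arcs have at most two colors.

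If the color $j$ does not occur inside a block, then the block lies in a single $j$-cell. By \eqref{eq:three}, on this block $\beta(n)$ is at most the sum of $(n\cdot e_j)^-$ over the absent colors $j$. Apply Lemma~\ref{lem:cells}~(i) for each $j$ to the union of the cells arising in this way. Together with Lemma~\ref{lem:choice}, this gives
\[\int_{B_{1/25}}\beta(n)\,dA\le C\big(\kappa(D)+(m+1)\delta\big).\]

It remains to show that $m$ stays bounded along the sequence. Suppose that $m\to\infty$ along a subsequence. The $m$ groups of arcs are disjoint, and so are the regions $L_{i_l}\setminus L_{i_{l-1}+1}$. For some $l$, the weight of the group plus the area of its region is therefore at most $(w+\pi)/m$, which tends to zero. Choose three arcs of different colors in this group. Their numbers $\eta_\Gamma$ tend to zero, and so do the areas of the symmetric differences of their sides $L$.

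Pass to a subsequence along which the three colors are fixed and the data $a$, $\nu_\Gamma$, $p_\Gamma$ converge. After changing signs if necessary, we obtain limits $\lambda^1,\lambda^2,\lambda^3$ of the functions $\lambda_\Gamma$ such that, by Lemma~\ref{lem:position}, the indicator functions of the three sides converge almost everywhere in $B_{1/2}$ to those of $\{\lambda^i<0\}$. So these three sets agree in $B_{1/2}$ up to null sets. The $\lambda^i$ are $C^1$ functions without critical points, hence their zero sets in $B_{1/2}$ coincide. The common zero set contains an arc, since $|p_\Gamma|\le1/3$.

The image of this arc under $F$ lies in three planes, each of which is parallel to one of three linearly independent vectors. The planes cannot all be equal. So $F$ contains a segment, which is a contradiction.
\end{proof}

\section{Convergence theorems}\label{sec:convergence}

We now pass from backward area to normals and area, then to curvature, and finally to smooth polyhedral surfaces. We write $N$ and $A$ for the normal and the area measure of the limit.

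\subsection{Normals and area}\label{sec:normals}

\begin{theorem}\label{th:main}
Let $F\colon M\to\R^3$ be a $C^1$ immersion that contains no segment. Let $X_k$ be polyhedral or regular surfaces that converge to $F$ locally uniformly and satisfy $\sup_k\kappa_k(Q)<\infty$ for every compact $Q\subset M$. Then $A_k\to A$ weakly, and
\[\int_Q|n_k-N|^2\,dA_k\longrightarrow0\qquad\text{for every compact }Q\subset M.\]
In particular, the total areas converge if $M$ is closed.
\end{theorem}
\begin{proof}
By Section~\ref{sec:filling}, we may assume that the surfaces are framed. Fix $R\ge2$. After a rigid motion, any given point of $M$ has a neighborhood $V$, identified with a planar disk, on which $F(x)=(x,u(x))$ and $|\nabla u|\le10^{-4}/R$.

Let $Q\subset V$ be compact, and let $Q'\subset V$ be a compact neighborhood of $Q$. For small $r$, cover $Q$ by finitely many disks of radius $r/25$ such that the concentric disks of radius $r$ lie in $Q'$ and overlap at most a universal number of times. Apply Proposition~\ref{prop:key} to each of these after scaling by $1/r$. Area scales quadratically, whereas $\kappa$ is scale invariant. Summation gives
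\[\limsup_k\int_Q\beta(n_k)\,dA_k\le Cr^2\sup_k\kappa_k(Q').\]
Since $r$ is arbitrary, the left-hand side is zero.

Let $\psi\ge0$ be continuous with compact support in $V$, and let $\pi_0$ be the vertical projection. We integrate over a closed disk in $V$ that contains this support in its interior. For large $k$, the degree formula gives
\[\int\psi(\pi_0X_k)\,n_{k,3}\,dA_k=\int\psi\,dx.\]
So \eqref{eq:pointwise} yields
\[\limsup_k\int\psi(\pi_0X_k)\,dA_k\le\left(1+\tfrac2R\right)\int\psi\,dx.\]
In particular, the measures $A_k$ are locally bounded, and we may replace $\psi(\pi_0X_k)$ by $\psi$ up to an error $o(1)$. It follows that
\[\lim_k\int\psi\,n_{k,3}\,dA_k=\int\psi\,dx,\qquad\limsup_k\int\psi\,(1-n_{k,3})\,dA_k\le\frac2R\int\psi\,dx.\]
Now $dx\le dA\le(1+1/R)\,dx$ and $|n_k-N|^2\le4(1-n_{k,3})+1/R$. Therefore
\[\limsup_k\left(\Big|\int\psi\,dA_k-\int\psi\,dA\Big|+\int\psi\,|n_k-N|^2\,dA_k\right)\le\frac{20}R\int\psi\,dA.\]
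By a partition of unity, this holds for every continuous $\psi\ge0$ of compact support in $M$. Let $R\to\infty$.
\end{proof}

\begin{remark}
No bound on the absolute mean curvature follows from the hypotheses. One can add arbitrarily many shallow parallel waves to a flat face at an arbitrarily small cost in $\kappa$. On the other hand, for general polyhedral surfaces $K_*(v)$ cannot be replaced by $|K(v)|$. Indeed, short embeddings of a fixed polyhedral metric are uniform limits of isometric polyhedral embeddings \cite{BZ96}. The lantern of Schwarz has no angle defects either, but its Gauss image is large \cite{MS}.
\end{remark}

\begin{corollary}\label{cor:isometric}
Let $X_k$ be $C^2$ isometric immersions of a fixed smooth Riemannian surface into $\R^3$, converging locally uniformly to a $C^1$ immersion $F$ that contains no segment. Then $F$ is isometric, and $dX_k\to dF$ in $L^2_{\mathrm{loc}}$.
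\end{corollary}
\begin{proof}
The statement is local. By the Theorema Egregium, $\kappa_k$ does not depend on $k$. After a $C^2$-small smoothing, Theorem~\ref{th:main} shows that $F$ induces the same area measure as the given metric. As a limit of isometric immersions, $F$ does not increase lengths. Hence it is isometric. The differentials converge weakly and have the same norms as their limit, so they converge strongly.
\end{proof}

This is in contrast with $C^1$ isometric immersions, which approximate every short immersion by the Nash--Kuiper theorem \cite{K}.

\subsection{Gaussian curvature}\label{sec:curvature}

\begin{theorem}\label{th:curvature}
In the situation of Theorem~\ref{th:main}, suppose that $F$ is regular. Then $\mathcal K_k\to K\,dA$ weakly.
\end{theorem}
\begin{proof}
We work with the original surfaces and pass to subsequences freely. Let $D$ be a closed round disk in an isothermal chart of $F$ on which $F$ is injective, and let $e^{2\rho}|dz|^2$ be the metric of $F$. Each $X_k$ defines a conformal structure on $M$. So there are homeomorphisms $\varphi_k\colon D\to D$, fixing three given boundary points, such that $G_k=X_k\circ\varphi_k$ is conformal in the interior. By Theorem~\ref{th:main},
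\[\frac12\int_D|\nabla G_k|^2=A_k(D)\longrightarrow A(D).\]

By the Courant--Lebesgue lemma, every point of $D$ is enclosed by a small circle, or cut off by a small circular arc, whose image under $G_k$ is uniformly short. Since $X_k\to F$ and $F$ embeds $D$, its image under $\varphi_k$ has small diameter for large $k$. The same is true for the enclosed region, because $\varphi_k$ is a homeomorphism fixing three boundary points. Thus $\varphi_k$ converges uniformly to a map $\varphi$, which takes $\partial D$ to itself with degree one.

The map $F\circ\varphi$ is the weak $W^{1,2}$ limit of the $G_k$. Lower semicontinuity of the energy and the degree formula give
\[\int_De^{2\rho(\varphi)}\big(|\varphi_z|^2+|\varphi_{\bar z}|^2\big)\le A(D)=\int_De^{2\rho(\varphi)}\big(|\varphi_z|^2-|\varphi_{\bar z}|^2\big).\]
So $\varphi$ is holomorphic of degree one, and by the normalization it is the identity. The energies converge, hence $G_k\to F$ strongly in $W^{1,2}$. In particular, the conformal factors $e^{2\rho_k}$ of the $G_k$ converge to $e^{2\rho}$ in $L^1$ and almost everywhere.

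In the interior of $D$ we have $-\Delta\rho_k=\varphi_k^*\mathcal K_k$, and these measures have bounded mass. Write $\rho_k=q_k+h_k$, where $q_k$ is the logarithmic potential of $\varphi_k^*\mathcal K_k$ and $h_k$ is harmonic. We may assume that $q_k$ converges in $L^1$ and almost everywhere. The positive parts of the $h_k$ are bounded in $L^1$, so the $h_k$ are locally bounded above. They converge almost everywhere to a finite limit, hence locally uniformly by Harnack's inequality. Thus $\rho_k\to\rho$ in $L^1_{\mathrm{loc}}$, and $\varphi_k^*\mathcal K_k\to-\Delta\rho=K\,dA$ weakly. Since $\varphi_k$ tends uniformly to the identity, the theorem follows.
\end{proof}

\subsection{Smooth polyhedral surfaces}\label{sec:smooth}

\begin{theorem}\label{th:smooth}
Let $F$ be a regular surface that contains no segment. Let $X_k$ be smooth polyhedral surfaces that converge to $F$ locally uniformly, such that $\sum_{v\in Q}|K(v)|$ is bounded in $k$ for every compact $Q\subset M$.
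\begin{enumerate}
\item The conclusions of Theorems~\ref{th:main} and~\ref{th:curvature} hold. If the curvature of $F$ takes both signs in every neighborhood of a point, then this point is a limit of points in mixed faces of $X_k$.
\item Let $U\subset M$ be an open set in which all vertices of all $X_k$ have curvature of the same sign. Then the face normals, the discrete normals and the discrete tangent planes converge to the normals and tangent planes of $F$, uniformly on compact subsets of $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The two theorems apply because $K_*(v)=|K(v)|$. By Theorem~\ref{th:curvature}, any disk about the given point contains vertices of both signs for large $k$. A path in the disk that joins two such vertices meets a mixed face.

(ii) We use the natural framings. It suffices to show that $n_k\to N$ uniformly on compact subsets of $U$.

First we show that in the limit all curvature is carried by the normals $\pm N$. Let $\mu$ be a weak limit of the images of $\kappa_k$ under $x\mapsto(x,n_k(x))\in U\times S^2$. Let $\Lambda$ be a matrix of positive determinant, and apply the inverse of its transpose to $X_k$ and $F$. This changes normals by the map $n\mapsto\Lambda n/|\Lambda n|$, whose Jacobian is $\det\Lambda\,|\Lambda n|^{-3}$. The Gauss images remain simple and keep their orientation, so Theorem~\ref{th:curvature} applies to the transformed surfaces. As the curvature has one sign, we obtain
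\[\int\psi(x)\,|\Lambda n|^{-3}\,d\mu(x,n)=\int\psi\,|\Lambda N|^{-3}\,|K|\,dA\]
for all test functions $\psi$ on $U$. Disintegrate $\mu$ into probability measures $\mu_x$ on $S^2$ with respect to $|K|\,dA$. Using a countable dense set of matrices, we find for almost every $x$ that $\int|\Lambda n|^{-3}d\mu_x=|\Lambda N(x)|^{-3}$ for all $\Lambda$. Choose $\Lambda$ such that $|\Lambda n|^{-3}$ is maximal only at $\pm N(x)$. It follows that $\mu$ is concentrated on $\{n=\pm N(x)\}$.

Now suppose that, along a subsequence, $x_k\to x_\infty\in U$ and $n_k(x_k)\to\xi\ne N(x_\infty)$. Choose coordinates with $N(x_\infty)=(0,0,1)$, and choose $R$ so large that $\beta(\xi)>0$. After scaling a small disk about $x_\infty$, we are in the setting of Section~\ref{sec:contours}, with $x_k\to0$ and $\delta\to0$. The compact set $\{|n_3|\le2R|n'|\}$ is disjoint from $\pm N(D)$. By the preceding paragraph and Lemma~\ref{lem:choice}, the total weight $w$ tends to zero. So for large $k$ all components are good, and hence pairwise disjoint.

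No component is closed. Indeed, $n_k$ is constant along a contour inside an edge rectangle. On the vertex polygons, $n_k$ is a homeomorphism, and its orientation is the same for all of them. So $\nu$ turns monotonically along a component, and strictly so in the vertex polygons. A closed component would therefore have turning at least $2\pi$.

By \eqref{eq:three}, we may assume that $n_k(x_k)\cdot e_j<0$ for three fixed colors $j$. For each of them we define a region $U_j\ni x_k$, depending on $k$. We show that, along a subsequence, all its limit points in $B_{1/25}$ lie in the section of $F$ with one plane parallel to the limit of $e_j$.

If $x_k\in W_\Gamma$ for a short $\Gamma$ of color $j$, put $U_j=W_\Gamma$. By Lemma~\ref{lem:position}~(ii) and~(iii), $|\lambda_\Gamma|\le\eta_\Gamma\to0$ on $U_j\cap B_{1/2}$, as required.

Otherwise let $U_j$ be the $j$-cell containing $x_k$. Lemma~\ref{lem:cells}~(ii) gives $|U_j\cap B_{1/25}|\to0$. So $U_j$ is the intersection of two sides of long arcs, which we allow to be equal. Let $\lambda^1,\lambda^2$ be limits of the corresponding functions $\pm\lambda_\Gamma$, with the signs that are positive toward $U_j$. By Lemma~\ref{lem:position}~(iii), the open set $\{\lambda^1>0,\ \lambda^2>0\}\cap B_{1/25}$ is empty, and the limit points of $U_j$ in $B_{1/25}$ satisfy $\lambda^1\ge0$ and $\lambda^2\ge0$. Since $\lambda^2$ has no critical points, they satisfy $\lambda^1=0$, as required.

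Consider the component of $x_k$ in the intersection of the three regions $U_j$. It is a component of the complement in $D$ of finitely many disjoint arcs with endpoints on $\partial D$, so it reaches $\partial D$. It thus contains a path in $\overline{B_{1/30}}$ from $x_k$ to $\partial B_{1/30}$. A Hausdorff limit of these paths is a non-degenerate continuum. Its image under $F$ lies in three planes that are not all equal, so it is a segment. This contradiction completes the proof.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

Section~\ref{sec:segment} shows that the exclusion of segments is exactly the right condition on the limit. Section~\ref{sec:examples} shows that smoothness in the sense of \cite{GJP} does not allow us to drop any of the hypotheses of Theorem~\ref{th:smooth}.

\subsection{Wrinkles along a segment}\label{sec:segment}

\begin{proposition}\label{prop:segment}
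Let $F$ be a closed regular surface that contains a segment. Then there are regular surfaces $X_k$ of bounded total absolute curvature that converge uniformly to $F$, such that neither the areas converge to the area of $F$ nor the normals converge to $N$ in mean square.
\end{proposition}
\begin{proof}
After a similarity, a part of $F$ is the graph of a function $u(x,y)$ near $\{0\}\times[-1,1]$ with $u(0,y)=0$. Let $b\ge0$ be a non-zero smooth function with support in $(-1,1)$. Then $(b')^2\le Cb$, where constants may now depend on $u$, $b$ and the function $\theta$ chosen next. Let $\theta$ be a non-zero smooth function with support in $[0,1]$ whose derivative has finitely many intervals of monotonicity. Replace $u$ by
\[u_k(x,y)=u(x,y)+b(y)z(x),\qquad z(x)=\frac1k\sum_{i=0}^{k-1}\theta(k^2x-i).\]
The change takes place over the strip $0\le x\le1/k$, and $\int|z'|=\int|\theta'|$. So the area over this strip is at least $\int b\cdot\int|\theta'|-O(1/k)$. It does not tend to zero, and a fixed positive part of it has nearly horizontal normals.

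In the strip, $\partial_y^2u_k=O(1/k)$ and $1+|\nabla u_k|^2\ge(1+b^2z'^2)/C$. Therefore
\[|K|\,dA=\frac{|\det D^2u_k|}{(1+|\nabla u_k|^2)^{3/2}}\,dx\,dy\le C\,\frac{1+k^{-1}|bz''|+bz'^2}{(1+b^2z'^2)^{3/2}}\,dx\,dy.\]
For fixed $y$, the integral of $|bz''|(1+b^2z'^2)^{-3/2}$ over an interval of monotonicity of $z'$ is at most $2$, and there are $O(k)$ such intervals. The term with $bz'^2$ is at most $|z'|$. Hence the total absolute curvature is bounded.
\end{proof}

\subsection{Examples of smooth polyhedral surfaces}\label{sec:examples}

To verify the conditions on faces we use a rule from \cite[Sections~2 and~3]{GJP}. Let a face have the angle $\alpha<\pi$ at $v$. If $K(v)>0$, then $g(v)$ has the angle $\pi-\alpha$ at the normal of the face. If $K(v)<0$, this angle is $\alpha$ if the two edges of the face at $v$ are bent in opposite senses, and $\pi+\alpha$ otherwise.

\emph{The curvature bound and parabolic curves.} Inscribe a fine polygon in a meridian of the sphere. In a zone near the equator, replace each edge by a tooth consisting of two edges that make a fixed small angle with it. Rotate the polygon by the multiples of $2\pi/k$, and join neighboring copies by trapezoids, or by triangles at the poles. Away from the poles, all Gauss images are convex quadrilaterals. At a negative vertex the edges are bent alternately in the two senses, so the rule shows that the surface is smooth. These surfaces converge to the sphere, but their normals and areas do not.

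With a single tooth, the total absolute curvature stays bounded. Then mixed faces persist along a circle on which $K>0$, and the normals do not converge uniformly there. So discrete parabolic curves may have spurious limits, and the sign condition in Theorem~\ref{th:smooth}~(ii) is needed.

\emph{Asymptotic directions.} Lift the triangular lattice with edge vectors $\pm(2,0)$, $\pm(1,2)$, $\pm(-1,2)$ to the graph of $x^2-y^2$. In cyclic order, the six faces at the origin have the gradients
\[(2,-\tfrac52),\quad(0,-\tfrac32),\quad(-2,-\tfrac52),\quad(-2,\tfrac52),\quad(0,\tfrac32),\quad(2,\tfrac52).\]
This hexagon is negatively oriented and star-shaped with respect to $0$. Its area is $16$, the product of the absolute Hessian determinant and the area per vertex. The edges parallel to $(2,0)$ are bent in one sense and all others in the opposite sense. By the rule, the angles at each face normal have sum $2\pi$.

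Now take a regular surface with $K<0$, in local coordinates in which the second fundamental form is a multiple of $dx^2-dy^2$. Inscribe the same lattice, scaled by $h$. By Taylor's formula, suitable affine images of the vertex stars converge to the model star as $h\to0$, uniformly on compact sets. The properties just listed are stable under affine maps and small perturbations. So for small $h$ the mesh is smooth, all its vertices are negative, and $\sum|K(v)|$ tends to $\int|K|\,dA$.

In the model, a plane through the origin with gradient $(p,q)$ meets the first face in the asymptotic direction $(1,1)$ only if $p+q=-1/2$. It meets the fourth face in the asymptotic direction $(-1,-1)$ only if $p+q=1/2$. Hence, whichever discrete tangent planes are chosen, at every vertex one of the discrete asymptotic directions stays a definite angle away from the true ones. This happens, for instance, on the inner part of a torus of revolution, where Theorem~\ref{th:smooth}~(ii) applies.

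\emph{Ruled limits.} The function $xy+k^{-1}\sin kx$ has Hessian determinant $-1$. So the total absolute curvature of its graph over a bounded domain is at most the area of that domain. The graph has the global asymptotic coordinates $x$ and $y+\frac12\cos kx$. For each $k$, inscribe a lattice mesh as above, fine enough to approximate the graph together with its normals. We obtain negatively curved smooth polyhedral surfaces of locally bounded total absolute curvature that converge to the hyperbolic paraboloid $z=xy$. Their normals do not converge.

\section{Future research}\label{sec:future}

We leave the following questions open.
\begin{itemize}
\item Do the intrinsic distances converge uniformly in Theorem~\ref{th:main} if $M$ is closed? One would have to exclude long thin tentacles at points where the curvature concentrates.
\item Does the theorem extend to continuous limits, with the Lebesgue area in place of $A$, or to hypersurfaces of higher dimension?
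\item On a closed surface, the Gauss--Bonnet theorem shows that it suffices to bound the positive part of the curvature. Is this also true locally?
\item What is the best rate of convergence for a given analytic limit, in terms of the distance and the total absolute curvature?
\end{itemize}

\end{document}
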